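\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\zb}{\bar{z}}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Transformations of special constrained Willmore surfaces]{A short proof of the transformation theorem for special constrained Willmore surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quintino and Santos filtered constrained Willmore surfaces by the degree of a polynomial conserved quantity, and showed that spectral deformations and suitable B\"acklund transformations respect the filtration. We give a short proof of this theorem. It rests on a single criterion for the dressing gauge to take a meromorphic section to a holomorphic one, and needs no refactorisation of the gauge. We also shorten the proof that surfaces with parallel mean curvature vector have type $1$, and correct the conditions under which a B\"acklund transformation preserves this class.
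\end{abstract}

\maketitle

\section{Introduction}

A surface in the conformal sphere is constrained Willmore if its Willmore energy is stationary under the variations that fix its conformal structure to first order \cite{BPP}. Such a surface carries a family $\D^\lambda$ of flat metric connections, $\lambda\in\C\setminus\{0\}$ \cite{BC,SD}. Rotating $\lambda$ gives the spectral deformation. Gauging $\D^\lambda$ by a suitable rational family $R(\lambda)$ with four poles, after Terng and Uhlenbeck \cite{TU}, gives the B\"acklund transformation of Burstall and Quintino \cite{BQ}.

Following an idea of Burstall and Calderbank, Burstall and Santos \cite{BS} studied isothermic surfaces through parallel sections that are polynomial in the spectral parameter. Quintino and Santos \cite{QS} did the same for constrained Willmore surfaces, calling a surface \emph{special of type $d$} if it has a $\D^\lambda$-parallel Laurent polynomial $p(\lambda)$ of degree at most $d$ with certain symmetries. In codimension $1$, type $1$ means constant mean curvature. Their main theorem says that each type is preserved by spectral deformation, and by those B\"acklund transformations whose parameters satisfy an orthogonality condition. The case $d=1$ goes back to Quintino's thesis \cite{Q}.

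The work lies in the B\"acklund case, where one must show that $Rp$ has no poles, is real and is parallel. The gauge is a product of two simple factors. In \cite{QS}, two of its poles are removed using this factorisation. The other two are removed using a second factorisation, in the opposite order, which is derived from a holomorphy lemma of Burstall \cite[Lemma 4.10]{Bur}. Conjugating both factorisations then gives reality, and the identity relating the old and new connections is taken from \cite{BQ}. We know of no other proof for general $d$.

We replace all of these steps by one criterion (Lemma \ref{criterion}): $Rf$ is holomorphic at a pole of $R$ exactly when $f$ has at most a simple pole there, with residue in a certain null line and constant term orthogonal to that line. This condition visibly survives conjugation and covariant differentiation. Applied to $p$, to the conjugate of $R^{-1}$ and to $\D^\lambda R^{-1}$, the criterion gives the three required properties in turn. It also shows that the orthogonality condition is necessary for $Rp$ to be a conserved quantity. Neither Burstall's lemma nor any result of \cite{QS} is used.

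The plan of gauging a conserved quantity and cancelling a pole by orthogonality is that of \cite{BS,Q,QS}. The local condition is also known in other settings. It describes the Hecke transform of an orthogonal bundle along a null line, due to Abe (see \cite[\S5]{MW}), which is an analogue of Kneser's neighbouring lattices \cite{Kn}, and similar residue conditions occur in \cite{ZM,KS}. Our contribution is to run the whole proof on this condition.

Two further points concern the statements in \cite{QS}. First, the B\"acklund theorem is printed there with two misplaced conjugations. Our version covers every case in which the printed conclusion holds (Remark \ref{printed}). Second, the orthogonality condition alone does not preserve the parallelism of the top term of $p$ (Example \ref{counter}). We prove that it does once a further condition is imposed, which is not needed for full surfaces or in codimension $1$. On the way, we give a short proof of the characterisation of parallel mean curvature in \cite{QS}, in which the conserved quantity itself forces $\D^\lambda$ to be flat.

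All statements are local, and we shrink the domain to a connected, simply connected open set whenever convenient.

\section{Constrained Willmore surfaces in the light-cone model}

We extend the inner product of $\R^{n+1,1}$, $n\geq3$, complex bilinearly and regard all bundles as subbundles of $\underline{\C}^{n+2}=\Sigma\times\C^{n+2}$. Bivectors act as skew endomorphisms by $(u\wedge v)w=(u,w)v-(v,w)u$.

\subsection{The central sphere congruence}

The conformal $n$-sphere is the projectivised light-cone $\mathbb{P}(\mathcal{L})$ of $\R^{n+1,1}$. Each non-zero real vector $v$ defines a space-form $E_v=\{x\in\mathcal{L}:(x,v)=-1\}$.

Let $\Lambda$ be a conformal immersion of a Riemann surface $\Sigma$ in $\mathbb{P}(\mathcal{L})$, viewed as a real null line bundle. Given a lift $\sigma$ and a holomorphic coordinate $z$, put
\[
\Lambda^{1,0}=\langle\sigma,\sigma_z\rangle,\quad
\Lambda^{0,1}=\langle\sigma,\sigma_{\zb}\rangle,\quad
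\Lambda^{(1)}=\Lambda^{1,0}+\Lambda^{0,1},\quad
S=\Lambda^{(1)}\oplus\langle\sigma_{z\zb}\rangle .
\]
The bundle $S$, of signature $(3,1)$, is the central sphere congruence. Let $\rho$ be $1$ on $S$ and $-1$ on $S^\perp$. Write the trivial connection as $\D=\cD+\cN$, where $\cD$ preserves $S$ and $S^\perp$ and $\cN$ exchanges them. The bundle $\Lambda^{0,1}$ is its own orthogonal complement in $S$, and $\sigma_z,\sigma_{z\zb}$ lie in $S$ while $\sigma_{\zb\zb}\perp\Lambda^{0,1}$. Hence
\begin{equation}\label{basic}
\cN_z\Lambda^{0,1}=0,\qquad \cN_z\in\Lambda^{0,1}\wedge S^\perp,\qquad \cD_{\zb}\text{ preserves }\Lambda^{0,1}.
\end{equation}

\subsection{Multipliers and flat connections}

For a real form $q\in\Omega^1(\Lambda\wedge\Lambda^{(1)})$, consider the metric connections
\begin{equation}\label{family}
\D^\lambda=\cD+\lambda\cN^{1,0}+\lambda^{-1}\cN^{0,1}+(\lambda^2-1)q^{1,0}+(\lambda^{-2}-1)q^{0,1}.
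\end{equation}
They satisfy
\begin{equation}\label{sym}
\D^1=\D,\qquad \D^{-\lambda}=\rho\circ\D^\lambda\circ\rho,\qquad \D^{1/\bar\lambda}=\overline{\D^\lambda}.
\end{equation}
By \cite[\S14]{BC}, $(\Lambda,q)$ is a constrained Willmore surface with multiplier $q$ exactly when every $\D^\lambda$ is flat. The reader may take this as the definition.

\subsection{The two transformations}

Let $(\Lambda,q)$ be constrained Willmore.

\subsubsection{Spectral deformation}

For $\mu\in S^1$, choose a real orthogonal gauge transformation $\phi$ with $\phi\circ\D^\mu=\D\circ\phi$. The \emph{spectral deformation} $\phi\Lambda$ is constrained Willmore, with central sphere congruence $\phi S$ and multiplier $\phi(\mu^2q^{1,0}+\mu^{-2}q^{0,1})\phi^{-1}$ \cite[\S2.1]{BQ}. Substitution in \eqref{family} shows that its connections are $\phi\circ\D^{\mu\lambda}\circ\phi^{-1}$.

\subsubsection{B\"acklund transformation}

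If $M$ is a null line bundle nowhere orthogonal to $\rho M$, let $\gamma_M(c)$ be the orthogonal transformation equal to $c$ on $M$, to $1$ on $(M\oplus\rho M)^\perp$ and to $c^{-1}$ on $\rho M$.

The parameters of the transformation are a number $\alpha\in\C$ with $|\alpha|\neq0,1$ and a $\D^\alpha$-parallel null line bundle $L$. Put $\hat\alpha=1/\bar\alpha$ and
\[
Q(\lambda)=\gamma_{\bar L}\Big(\frac{\lambda-\hat\alpha}{\lambda+\hat\alpha}\Big),\qquad
\tilde L=Q(\alpha)L,\qquad
P(\lambda)=\gamma_{\tilde L}\Big(\frac{\alpha-\lambda}{\alpha+\lambda}\Big),
\]
where we assume that $L\not\perp\rho L$ and $\tilde L\not\perp\rho\tilde L$ at every point. Set
\[
r=PQ,\qquad R=r(1)^{-1}r .
\]
Then $R(1)=I$, and $R^{\pm1}$ are holomorphic on the Riemann sphere away from the four distinct points of $Z=\{\pm\alpha,\pm\hat\alpha\}$. Define
\begin{gather*}
\hat\Lambda=R(0)\Lambda^{1,0}\cap R(\infty)\Lambda^{0,1},\qquad \hat S=r(1)^{-1}S,\\
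\hat q^{1,0}=R(\infty)q^{1,0}R(\infty)^{-1},\qquad \hat q^{0,1}=R(0)q^{0,1}R(0)^{-1}.
\end{gather*}

\begin{theorem}[\cite{BQ}]\label{BT}
$\hat\Lambda$ is a real null line bundle. Where it immerses, it is conformal and constrained Willmore, with central sphere congruence $\hat S$ and multiplier $\hat q$.
\end{theorem}

We assume that $\hat\Lambda$ immerses and call $(\hat\Lambda,\hat q)$ the \emph{B\"acklund transform}. Its connections \eqref{family} are denoted by $\hat\D^\lambda$. Theorem \ref{BT} serves only to identify $\hat S$ and $\hat q$ as the data of a surface. Every property of $R$ that we need will be proved here.

The first such property is immediate. Since $\rho\gamma_M(c)\rho=\gamma_M(c^{-1})$, we have $r(-\lambda)=\rho\, r(\lambda)\rho$. The reflection across $\hat S$ is $\hat\rho=r(1)^{-1}\rho\,r(1)$, so
\begin{equation}\label{twist}
R(-\lambda)=\hat\rho\,R(\lambda)\rho .
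\end{equation}

\section{Special constrained Willmore surfaces}

\subsection{Conserved quantities}

For a family $f(\lambda)$ of sections or endomorphisms, write $f^*(\lambda)=\overline{f(1/\bar\lambda)}$.

\begin{definition}[\cite{QS}]
A \emph{conserved quantity of type $d\geq0$} of a constrained Willmore surface $(\Lambda,q)$ is a Laurent polynomial $p(\lambda)=\sum_{k=-d}^dp_k\lambda^k$ of sections of $\underline{\C}^{n+2}$ such that $p(1)\neq0$ and
\begin{equation}\label{cq}
p(-\lambda)=(-1)^{d+1}\rho\,p(\lambda),\qquad p^*=p,\qquad \D^\lambda p(\lambda)=0 .
\end{equation}
If one exists, $(\Lambda,q)$ is \emph{special of type $d$}. The coefficient $p_d$ is the \emph{top term}, and it is \emph{parallel} if $\cD p_d=0$.
\end{definition}

The first condition in \eqref{cq} says that $p_k$ lies in $S^\perp$ when $d-k$ is even and in $S$ when $d-k$ is odd. The second says that $p_{-k}=\overline{p_k}$. The third implies that $p(1)$ and $(p(\lambda),p(\lambda))$ are constant on $\Sigma$.

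In particular $(p_d,p_d)$ is constant. If $n=3$, it follows that $p_d$ is a constant multiple of a unit section of $S^\perp$. Thus in codimension $1$ the top term is always parallel.

\subsection{Parallel mean curvature vector}

Let $v$ be a real vector nowhere orthogonal to $\Lambda$, with components $v^T$ in $S$ and $v^\perp$ in $S^\perp$. Let $\sigma$ be the lift of $\Lambda$ to $E_v$. Its normal bundle is $(\Lambda^{(1)}\oplus\langle v\rangle)^\perp$, and its mean curvature vector $\bH$ is given by $\sigma_{z\zb}=(\sigma_z,\sigma_{\zb})(\bH+v+(v,v)\sigma)$. Hence $\xi\mapsto\xi+(\bH,\xi)\sigma$ is an isometry of the normal bundle onto $S^\perp$. It preserves connections, because normal vectors are orthogonal to $\sigma$ and $\D\sigma$. It takes $\bH$ to $-v^\perp$, as one sees by pairing $v$ with the image of $\xi$. So $|\bH|=|v^\perp|$, and $\bH$ is parallel if and only if $\cD v^\perp=0$.

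\begin{theorem}[\cite{QS}]\label{pmc}
$\bH$ is parallel if and only if $\Lambda$ is constrained Willmore and has a conserved quantity of type $1$ with parallel top term and $p(1)=v$. One may then take
\begin{equation}\label{standard}
q=\tfrac12\,\sigma\wedge\cN v^\perp,\qquad p(\lambda)=v^T+\tfrac12(\lambda+\lambda^{-1})v^\perp .
\end{equation}
For $n=3$, the condition on the top term may be omitted.
\end{theorem}

\begin{proof}
If such a $p$ exists, then $v^\perp=p_1+\overline{p_1}$ is parallel.

Conversely, suppose that $\cD v^\perp=0$ and define $q$ and $p$ by \eqref{standard}. Put $\omega=\cN v^\perp$, so that $q_z\in\wedge^2\Lambda^{0,1}$ by \eqref{basic}. From $\D v=0$ we get $\cN v^T=0$ and $\cD v^T=-\omega$. Then $(\omega,v^T)=0$, whence $qv^T=-\frac12\omega$. Therefore
\[
\D^\lambda_zp=\big(-1+\tfrac12(\lambda^2+1)-\tfrac12(\lambda^2-1)\big)\omega_z=0,
\]
and similarly $\D^\lambda_{\zb}p=0$.

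It remains to show that $F(\lambda)=[\D^\lambda_z,\D^\lambda_{\zb}]=\sum_{k=-2}^2F_k\lambda^k$ vanishes. With $\nabla=\cD-q$, we have
\[
F_2=[q_z,\nabla_{\zb}],\qquad F_1=[\cN_z,\nabla_{\zb}]+[q_z,\cN_{\zb}].
\]
Since $\nabla_{\zb}$ preserves $\Lambda^{0,1}$ and $S^\perp$, and $\cN_{\zb}$ maps $\Lambda^{0,1}$ to $S^\perp$, we see that $F_2\in\wedge^2\Lambda^{0,1}$ and $F_1\in\Lambda^{0,1}\wedge S^\perp$. Likewise $F_{-2}\in\wedge^2\Lambda^{1,0}$ and $F_{-1}\in\Lambda^{1,0}\wedge S^\perp$. But $F(\pm1)=0$ by \eqref{sym}, so $F_1=-F_{-1}\in\Lambda\wedge S^\perp$ and $F_0=-F_2-F_{-2}$. Thus $F(\lambda)=\sigma\wedge w$ for some $w$. Finally, $p$ is parallel and $(\sigma,p)=-1$, so $0=F(\lambda)p=-w-(w,p)\sigma$. Hence $w\in\Lambda$ and $F(\lambda)=0$.
\end{proof}

\section{Transformations of special surfaces}

Let $p$ be a conserved quantity of type $d$ of $(\Lambda,q)$. The main theorem of \cite{QS} consists of the next two statements. The first is a substitution, and we argue as in \cite{QS}.

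\begin{theorem}\label{spectral}
If $\mu\in S^1$ and $p(\mu)\neq0$, then $\phi\,p(\mu\lambda)$ is a conserved quantity of type $d$ of the spectral deformation $\phi\Lambda$.
\end{theorem}

\begin{proof}
It is parallel for $\phi\circ\D^{\mu\lambda}\circ\phi^{-1}$ and non-zero at $\lambda=1$. Its coefficients $\mu^k\phi p_k$ have the required symmetries, because $\phi$ is real and orthogonal, $\bar\mu=\mu^{-1}$ and the new central sphere congruence is $\phi S$.
\end{proof}

\begin{theorem}\label{main}
Let $(\hat\Lambda,\hat q)$ be the B\"acklund transform with parameters $\alpha,L$. Then
\[
\hat p(\lambda)=r(1)^{-1}r(\lambda)p(\lambda)=R(\lambda)p(\lambda)
\]
is a conserved quantity of type $d$ of $(\hat\Lambda,\hat q)$ if and only if $p(\alpha)\perp L$. In that case $\hat p(1)=p(1)$, $(\hat p,\hat p)=(p,p)$ and $\hat p_d=R(\infty)p_d$.
\end{theorem}

Since $p(\alpha)$ and $L$ are both $\D^\alpha$-parallel, they are orthogonal everywhere as soon as they are orthogonal at one point.

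The proof uses the following notion. All our families of sections are rational in $\lambda$, with smooth coefficients and with poles that do not move with the point of $\Sigma$.

\begin{definition}
Let $M$ be a null line bundle and $t$ a local coordinate on the $\lambda$-plane that vanishes at $a\neq0$. A family $f(\lambda)$ of sections is \emph{$M$-admissible at $a$} if
\[
f=t^{-1}f_{-1}+f_0+O(t),\qquad f_{-1}\in M,\quad f_0\in M^\perp .
\]
\end{definition}

A change of $t$ rescales $f_{-1}$ and adds a multiple of it to $f_0$. As $M\subset M^\perp$, the choice of $t$ does not matter.

\begin{lemma}\label{local}
Let $f$ be $M$-admissible at $a$.
\begin{enumerate}
\item If $g$ is also $M$-admissible at $a$, then $(f,g)$ is holomorphic at $a$.
\item If $T(\lambda)$ is orthogonal and holomorphic at $a$, then $Tf$ is $T(a)M$-admissible at $a$.
\item If $M$ is $\D^a$-parallel, then $\D^\lambda_Xf$ is $M$-admissible at $a$ for every vector field $X$.
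\end{enumerate}
\end{lemma}

\begin{proof}
Every polar term of $(f,g)$ pairs $M$ with $M^\perp$, which proves (1). For (2) and (3), write $T(a)^{-1}T=A+tB+O(t^2)$ with $A=I$, or $\D^\lambda_X=A+tB+O(t^2)$ with $A=\D^a_X$. In both cases $A$ preserves $M$ and $M^\perp$, while $B$ is skew and so maps the line $M$ into $M^\perp$. Applying the operator to $f$ gives $t^{-1}Af_{-1}+(Af_0+Bf_{-1})+O(t)$, which is $M$-admissible.
\end{proof}

Attach to the points of $Z$ the null lines
\[
L_\alpha=L,\qquad L_{-\alpha}=\rho L,\qquad L_{\hat\alpha}=\bar L,\qquad L_{-\hat\alpha}=\rho\bar L,
\]
and call $f$ \emph{admissible} if it is $L_a$-admissible at each $a\in Z$. By \eqref{sym}, each $L_a$ is $\D^a$-parallel. Also $L_{1/\bar a}=\overline{L_a}$, and conjugating the expansion of $f$ in $t$ at $a$ gives the expansion of $f^*$ in the coordinate $t^*$ at $1/\bar a$. Therefore
\begin{equation}\label{stable}
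\text{if $f$ is admissible, so are $f^*$ and $\D^\lambda_Xf$.}
\end{equation}

\begin{lemma}\label{criterion}
$Rf$ is holomorphic at the points of $Z$ if and only if $f$ is admissible.
\end{lemma}

\begin{proof}
Suppose that $Rf$ is holomorphic on $Z$. Then so is $h=rf$, and $f=Q^{-1}P^{-1}h$. By its definition, $\gamma_M(t)^{-1}$ takes families holomorphic at $t=0$ to $M$-admissible ones. At $\hat\alpha$, the family $P^{-1}h$ is holomorphic, so $f$ is $\bar L$-admissible. At $\alpha$, the family $P^{-1}h$ is $\tilde L$-admissible and $Q(\alpha)^{-1}\tilde L=L$, so $f$ is $L$-admissible by Lemma \ref{local}(2). The same argument applies at $-\hat\alpha$ and $-\alpha$, since $\gamma_M(c)=\gamma_{\rho M}(c^{-1})$ and $Q(-\alpha)\rho L=\rho\tilde L$.

In particular, $R^{-1}w$ is admissible for every constant vector $w$. So if $f$ is admissible, then $(Rf,w)=(f,R^{-1}w)$ is holomorphic on $Z$ for all $w$, by Lemma \ref{local}(1).
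\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Poles.} As $p$ is holomorphic on $Z$, it is admissible exactly when $p(a)\perp L_a$ for all $a\in Z$. By \eqref{cq}, each of these four conditions is equivalent to $p(\alpha)\perp L$. So, by Lemma \ref{criterion}, $\hat p$ has no poles in $\C\setminus\{0\}$ if and only if $p(\alpha)\perp L$.

Assume this from now on. Since $R$ is holomorphic at $0$ and $\infty$, $\hat p$ is a Laurent polynomial with exponents between $-d$ and $d$, and $\hat p_d=R(\infty)p_d$. Clearly $\hat p(1)=p(1)\neq0$ and $(\hat p,\hat p)=(p,p)$, and \eqref{twist} gives $\hat p(-\lambda)=(-1)^{d+1}\hat\rho\,\hat p(\lambda)$.

\emph{Reality.} Let $w$ be a real constant vector. By \eqref{stable}, the family $(R^{-1}w)^*=(R^*)^{-1}w$ is admissible. Hence $R(R^*)^{-1}w$ is holomorphic on the whole Riemann sphere, and so equals its value $w$ at $\lambda=1$. Thus $R^*=R$ and $\hat p^*=\hat p$.

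\emph{Parallelism.} Consider the rational family of endomorphisms
\[
E(\lambda)=R\circ\D^\lambda_z\circ R^{-1}-\hat\D^\lambda_z .
\]
For constant $w$, the family $\D^\lambda_z(R^{-1}w)$ is admissible by \eqref{stable}, so $E$ has no poles on $Z$. It has none elsewhere in $\C$, because $\D^\lambda_z$ and $\hat\D^\lambda_z$ are polynomials in $\lambda$. At infinity,
\[
E(\lambda)=\lambda^2\big(R(\infty)q_zR(\infty)^{-1}-\hat q_z\big)+O(\lambda)=O(\lambda).
\]
So $E$ is a polynomial of degree at most $1$. But $E(1)=0$, and $E(-1)=\hat\rho E(1)\hat\rho=0$ by \eqref{sym} and \eqref{twist}. Hence $E=0$. Exchanging $0$ and $\infty$ gives the same result with $\zb$ in place of $z$. Therefore $\hat\D^\lambda\hat p=R\,\D^\lambda p=0$.
\end{proof}

\begin{remark}\label{printed}
Theorem 4.2 of \cite{QS} is printed with $r(\bar\lambda^{-1})$ in place of $r(\lambda)$ and with the hypothesis $p(\alpha)\perp\bar L$. The $\D^\alpha$-parallelism of $L$, which comes from \cite{BQ}, is left implicit there. The printed formula is not holomorphic in $\lambda$ in general, but it agrees with ours on $S^1$. So whenever it defines a Laurent polynomial, that polynomial is our $\hat p$, and the proof above forces $p(\alpha)\perp L$. Theorem \ref{main} thus covers every case in which the printed conclusion holds.

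The two orthogonality conditions do differ. Let $\Lambda$ be orthogonal to constant orthonormal vectors $e_1,e_2$, and take $p=\lambda u+\lambda^{-1}\bar u$ with $u=e_1+ie_2$. Then $p(\alpha)$ and $\overline{p(\alpha)}$ are independent and $\D^\alpha$-parallel, so $L$ can be chosen orthogonal to either and not to the other. We regard both conjugations as misprints. Neither appears in the case $d=1$ as stated in \cite[Theorem 7.7]{Q}.
\end{remark}

This completes the proof of the main theorem, and we turn to top terms. Let $W\subset\C^{n+2}$ be the span of the fibres of $\Lambda$, and shrink $\Sigma$ so that every non-empty open subset gives the same span. Then $S\subset W$, and $W$ is parallel for every $\D^\lambda$. The condition $L\subset W$ therefore needs to be imposed at one point only. It is automatic when $\Lambda$ is full, that is, contained in no proper subsphere.

\begin{theorem}\label{top}
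Suppose that $p_d$ is parallel. Then so is the top term of the conserved quantity in Theorem \ref{spectral}. If $p(\alpha)\perp L$, and either $n=3$ or $L\subset W$, then $\hat p_d$ is parallel, and it is real when $p_d$ is real.
\end{theorem}

\begin{proof}
The first claim holds because the $S^\perp$-component of $\D^\mu p_d$ is $\cD p_d$.

For the second, we first show that either $p_d$ is constant or $\dim W=5$. Put $\kappa=\cN_z\sigma_z$. Then $\cN_z\sigma_{z\zb}=\cD_{\zb}\kappa$, so $\cN_zS=\langle\kappa,\cD_{\zb}\kappa\rangle$. The $S^\perp$-component of $(p_d)_{z\zb}=(p_d)_{\zb z}$ reads
\[
(\kappa,p_d)\bar\kappa=(\bar\kappa,p_d)\kappa .
\]
If $(\kappa,p_d)$ vanishes identically, so does $(\bar\kappa,p_d)$. Differentiating gives $p_d\perp\cN S$, so $p_d$ is constant.

Otherwise, work where $(\kappa,p_d)\neq0$. There $\langle\kappa\rangle$ is real and $\cN_zp_d\neq0$. The coefficients of $\lambda^{d+1}$ and $\lambda^d$ in $\D^\lambda_zp=0$ are
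\[
\cN_zp_d+q_zp_{d-1}=0,\qquad \cN_zp_{d-1}=0 .
\]
Now $q_z\Lambda^{0,1}=0$, since $0=[\D^\lambda_z,\D^\lambda_{\zb}]\sigma=(\lambda^2-1)q_z\sigma_{\zb}-(\lambda^{-2}-1)q_{\zb}\sigma_z$. So the first equation gives $p_{d-1}\notin\Lambda^{0,1}$, and the second then shows that $\cN_z|_S$ has rank one. Thus $\cN_zS=\langle\kappa\rangle$. This line bundle is real and preserved by $\cD_{\zb}$, hence by $\cD$. It follows that $S\oplus\langle\kappa\rangle$ is constant and equal to $W$.

Now let $L\subset W$. Then $R$ preserves $W$ and is the identity on $W^\perp$, and $\hat S\subset W$. If $p_d$ is constant, it lies in $W^\perp$ and $\hat p_d=p_d$. If $\dim W=5$, then $p_d=\beta N+e$, where $N$ is a unit section of $W\cap S^\perp$ and $\beta\in\C$, $e\in W^\perp$ are constant. So $\hat p_d=\beta R(\infty)N+e$. By \eqref{twist}, $R(\infty)N$ is a unit section of the real line bundle $W\cap\hat S^\perp$, and is therefore real and parallel. This last argument also covers $n=3$, with $\C^5$ in place of $W$.
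\end{proof}

\begin{corollary}
Let $\Lambda$ have parallel mean curvature vector $\bH$ in $E_v$, and let $q,p$ be given by \eqref{standard}. Every spectral deformation of $(\Lambda,q)$ has parallel mean curvature vector in some space-form. If $p(\alpha)\perp L$, and either $n=3$ or $L\subset W$, then the B\"acklund transform has parallel mean curvature vector $\hat\bH$ in $E_v$, with $|\hat\bH|=|\bH|$.

In particular, for $n=3$, both transformations produce surfaces of constant mean curvature, and the second preserves the space-form and the mean curvature.
\end{corollary}

\begin{proof}
Since $(p(\mu),\sigma)=-1$, Theorem \ref{spectral} applies and $\phi\Lambda$ lifts to $E_{\phi p(\mu)}$. In the B\"acklund case $\hat p(1)=v$ and $\hat p_1$ is real. The $\hat S$-component of $v$ is then $\hat p_0=\hat p(i)=R(i)v^T\neq0$, so $\hat\Lambda$ lifts to $E_v$ on a dense open set. Now apply Theorems \ref{top} and \ref{pmc}, and note that $|\hat\bH|^2=4(\hat p_1,\hat p_1)=4(p_1,p_1)=|\bH|^2$.
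\end{proof}

Theorem 4.5 of \cite{QS} asserts that parallel top terms are preserved for special parameters. Its proof imposes only the orthogonality condition, but takes the new top term to be $R(0)p_d$ rather than $R(\infty)p_d$. A further condition such as $L\subset W$ is really needed.

\begin{example}\label{counter}
Let $\Lambda$ be a round cylinder in $\R^3\subset\R^4$, with $q,p$ as in \eqref{standard}. Take an orthonormal frame $N,e$ of $S^\perp$ with $e\in W^\perp$ constant, so that $p_1=\beta N$ for a real constant $\beta\neq0$. Fix a point $x$ and a unit vector $\tau\in\D\sigma(T_x\Sigma)$. Let $L$ be spanned by the $\D^\alpha$-parallel section $\ell$ with
\[
\ell(x)=N+e+i\sqrt2\,\tau+\beta(\alpha+\alpha^{-1})\sigma .
\]
Then $\ell$ is null and orthogonal to $p(\alpha)$, and $(\ell,\bar\ell)=-(\ell,\rho\ell)=4$ at $x$. As $\alpha\to i$, we have $\tilde L\to\rho\bar L$ and hence $R(0),R(\infty)\to I$, smoothly near $x$. So for $\alpha$ close to $i$ the transform is defined and immersed near $x$.

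The $S^\perp$-component of $\ell$ is $y=\nu N+e$, where $\nu=(\ell,N)$. At $x$ we have $\nu=1$ and
\[
\D\nu=i\sqrt2\,(\tau,\ \alpha N_z\,\D z+\alpha^{-1}N_{\zb}\,\D\zb).
\]
This form is non-zero and imaginary for $\alpha=i$, as $x$ is not umbilic. So for $\alpha$ close to $i$, the function $\Imm\nu$ vanishes at $x$ but not identically near $x$.

On the plane $S^\perp$, the map $r(0)=\gamma_{\bar L}(-1)$ is the reflection along $\bar y$, and $r(\infty)=\gamma_{\tilde L}(-1)$ is the reflection along a vector in $y+\C\bar y$. Two reflections of a plane that agree on $N$ coincide, and these two coincide exactly where $\nu$ is real. Since $\hat p_1=\beta R(\infty)N$ and $\overline{\hat p_1}=\beta R(0)N$, the section $\Imm\hat p_1$ vanishes at $x$ but not identically. Hence $\hat p_1$ is not parallel. Moreover $|\hat\bH|^2=4|\Ree\hat p_1|^2=4\beta^2+4|\Imm\hat p_1|^2$ is not constant, so $\hat\Lambda$ does not have parallel mean curvature vector in $\R^4$.
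\end{example}

\begin{thebibliography}{99}

\bibitem{BPP} C. Bohle, G. P. Peters and U. Pinkall, \emph{Constrained Willmore surfaces}, Calc. Var. Partial Differential Equations \textbf{32} (2008), 263--277.

\bibitem{Bur} F. E. Burstall, \emph{Isothermic surfaces: conformal geometry, Clifford algebras and integrable systems}, AMS/IP Stud. Adv. Math. \textbf{36} (2006), 1--82; arXiv:math/0003096.

\bibitem{BC} F. E. Burstall and D. M. J. Calderbank, \emph{Conformal submanifold geometry I--III}, arXiv:1006.5700.

\bibitem{SD} F. E. Burstall, F. Pedit and U. Pinkall, \emph{Schwarzian derivatives and flows of surfaces}, Contemp. Math. \textbf{308} (2002), 39--61.

\bibitem{BQ} F. E. Burstall and \'A. C. Quintino, \emph{Dressing transformations of constrained Willmore surfaces}, Comm. Anal. Geom. \textbf{22} (2014), 469--518; arXiv:1307.2077.

\bibitem{BS} F. E. Burstall and S. D. Santos, \emph{Special isothermic surfaces of type $d$}, J. London Math. Soc. (2) \textbf{85} (2012), 571--591; arXiv:1006.3175.

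\bibitem{Kn} M. Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. \textbf{8} (1957), 241--250.

\bibitem{KS} I. M. Krichever and O. K. Sheinman, \emph{Lax operator algebras}, Funct. Anal. Appl. \textbf{41} (2007), 284--294; arXiv:math/0701648.

\bibitem{MW} S. Mukhopadhyay and R. Wentworth, \emph{Generalized theta functions, strange duality, and odd orthogonal bundles on curves}, arXiv:1608.04990.

\bibitem{Q} \'A. C. Quintino, \emph{Constrained Willmore surfaces: symmetries of a M\"obius invariant integrable system}, arXiv:0912.5402.

\bibitem{QS} \'A. C. Quintino and S. D. Santos, \emph{Polynomial conserved quantities for constrained Willmore surfaces}, arXiv:1507.01253 (2015).

\bibitem{TU} C.-L. Terng and K. Uhlenbeck, \emph{B\"acklund transformations and loop group actions}, Comm. Pure Appl. Math. \textbf{53} (2000), 1--75.

\bibitem{ZM} V. E. Zakharov and A. V. Mikhailov, \emph{On the integrability of classical spinor models in two-dimensional space-time}, Comm. Math. Phys. \textbf{74} (1980), 21--40.

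\end{thebibliography}

\end{document}
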